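# A short proof of the sharp Hölder regularity of three-dimensional loop-erased random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Shiraishi proved that the scaling limit of loop-erased random walk in $\mathbb Z^3$ is almost surely $h$-Hölder for every $h<1/\beta$ but not $1/\beta$-Hölder, where $\beta$ is the growth exponent. We give a short proof of both statements. Every arc of the loop-erased walk lies near the tip of the loop-erasure at some time in a deterministic grid. Read backwards, that tip is dominated in law by the start of an infinite loop-erased walk, even when the walk has a small drift. A union bound then gives Hölder continuity, with a polylogarithmic modulus. Planting a drift at a random scale rules out the critical exponent.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^3$ started at $0$, with law $P$. For $0\le n\le\infty$, let $\Lambda_n$ be the chronological loop-erasure of $S$ up to time $n$. Put
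$$T_N=\min\{n:|S_n|\ge N\},\qquad \gamma^N=\Lambda_{T_N}.$$
The expected length of $\gamma^N$ is of order $N^\beta$, where $\beta\in(1,5/3]$ is the growth exponent [L99, S, LS19]. Interpolate $\gamma^N$ linearly and set
$$\eta_N(t)=N^{-1}\gamma^N(N^\beta t).$$
Strengthening a theorem of Kozma [K], Li and Shiraishi [LS25] showed that $\eta_N$ converges in law to a random curve $\eta$ as $N\to\infty$ along powers of $2$. The distance between curves $f,g$ of durations $t_f,t_g$ is
$$\rho(f,g)=|t_f-t_g|+\max_{0\le s\le1}|f(st_f)-g(st_g)|.$$
Write $w_f(t)=\sup\{|f(u)-f(v)|:|u-v|\le t\}$ for the modulus of continuity of $f$.

**Theorem.** *There is a constant $b<\infty$ such that, almost surely,*

**(a)** $w_\eta(t)=O\big(t^{1/\beta}\log^b(1/t)\big)$ *as $t\downarrow0$;*

**(b)** $\sup_{t>0}\,t^{-1/\beta}w_\eta(t)=\infty$.

*In particular, $\eta$ is almost surely $h$-Hölder continuous for all $h<1/\beta$, and is not $1/\beta$-Hölder continuous.*

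### Previous work

The last sentence of the Theorem is the main result of Li and Shiraishi [LS22], whose 37-page paper contains the only proof I know of. It starts from Shiraishi's tail bound for the length of an *initial* segment (Fact 2 below), and treats the two halves separately.

- Hölder continuity is proved using the uniform spanning tree, Wilson's algorithm on a spatial net, the hittability and quasi-loop estimates of [SS], and a separate argument near the boundary.
- Failure at $1/\beta$ is proved by forcing the walk through a thin tube. This uses cut-point estimates, escape probabilities, $k$-point bounds for all $k$, and Green's function estimates for conditioned walks. An iteration based on the domain Markov property and the Harnack principle then gives an almost sure statement.

### What is new

The contribution is the proof, which starts from the same tail bound and uses none of the tools in this list. Its only other input about loop-erasure is Lawler's classical reversibility lemma. Both halves follow from the two short lemmas of Section 3. The logarithmic modulus in (a), which is stronger than the statement in [LS22], comes at no extra cost.

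Several ideas are borrowed. Reversing a loop-erasure at its tip is the standard first step in one-point estimates, as in [BM, S]. The comparison in Lemma 2 is a one-sided relative of Masson's comparison [M]. That straight motion is fast because $\beta>1$ is the idea behind the tubes of [LS22]. Bounding the variance of an averaged likelihood ratio is a classical method in hypothesis testing; see [IS].

## 2. Inputs

Throughout, $C$ denotes a finite universal constant that may change from line to line.

### Loop-erasure

We quote two published results.

**Fact 1 (reversibility [L91, Lemma 7.2.1]).** *For every $n$ and every simple path $\omega$, the number of $n$-step nearest-neighbour paths with loop-erasure $\omega$ equals the number whose loop-erasure is the reversal of $\omega$.*

**Fact 2 (length of an initial segment).** *Let $\xi_R=\min\{j:|\Lambda_\infty(j)|\ge R\}$. There is $c_0\in(0,1)$ such that, for all $R,\lambda\ge1$,*
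$$P\big(\xi_R\notin[\lambda^{-1}R^\beta,\lambda R^\beta]\big)\le C\exp(-\lambda^{c_0}).$$
*In particular, $E\xi_R\le CR^\beta$.*

Fact 2 is [S, Theorems 1.4 and 8.12], with the normalization $R^\beta$ from [LS19, Corollary 1.3]. Initial segments of the stopped and infinite loop-erased walks are interchangeable here by [M, Corollary 4.5]. Part (b) will use only the bound on $E\xi_R$.

We also use the following restatement of the definition of loop-erasure.

> **(LE)** For $n\le\infty$, the path $\Lambda_n$ begins with a finite path $\omega$ if and only if there is a finite $k\le n$ such that $\Lambda_k=\omega$ and $S$ avoids $\omega$ during $(k,n]$. This $k$ is the time of the last visit to the endpoint of $\omega$ up to time $n$, so it is unique. The remaining vertices of $\Lambda_n$ are visited by $S$ during $(k,n]$.

### Random walk

For $R\ge1$ and $x\neq0$, simple random walk started at $x$ satisfies [LL, Proposition 6.4.2]
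$$P^x\big(S\text{ ever visits }\{|y|\le R\}\big)\le CR/|x|.\tag{1}$$
Fix $\kappa\ge3$ so large that, for every $R\ge1$, a walk started in $\{|x|\ge\kappa R\}$ avoids $\{|y|\le2R\}$ forever with probability at least $1/2$.

Let $X_n$ be the first coordinate of $S_n$, and put
$$\psi(\theta)=\log Ee^{\theta X_1}=\log\frac{2+\cosh\theta}{3}\ge0,\qquad Z(\theta,n)=e^{\theta X_n-n\psi(\theta)}.$$
For $0\le\theta\le1$, let $P_\theta$ be the law under which, for each $n$, the first $n$ steps have density $Z(\theta,n)$ with respect to $P$. Thus $P_0=P$. Under $P_\theta$ the steps are i.i.d. unit vectors with mean $(\psi'(\theta),0,0)$, where $\theta/4\le\psi'(\theta)\le\theta$. Hoeffding's maximal inequality, applied to each centred coordinate at level $r/(4\sqrt3)$, gives
$$P_\theta\big(\operatorname{diam}S[n,n+m]\ge r\big)\le6e^{-r^2/(96m)}\qquad\text{whenever }m\theta\le r/4.\tag{2}$$

### Passing to the limit

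Extend each curve to be constant after its final time. This does not change its modulus, and the extended curves satisfy $\|f-g\|_\infty\le\rho(f,g)+w_f(\rho(f,g))$. Hence $f\mapsto w_f(t)$ is $\rho$-continuous for each fixed $t$. The convergence of $\eta_N$ is used only through this remark and the portmanteau theorem.

## 3. The tip of the loop-erasure

For finite $n$, read $\Lambda_n$ backwards from its tip $S_n$. Let $Y_n(R)$ be the number of steps this backward path takes to reach distance at least $R$ from $S_n$. Set $Y_n(R)=\infty$ if it never does.

The first lemma is deterministic. Write $\gamma^N=(\gamma_0,\gamma_1,\dots)$, and let $\ell_j$ be the time of the last visit of $S$ to $\gamma_j$ up to time $T_N$. The times $\ell_j$ are increasing in $j$.

**Lemma 1.** *Suppose that $\ell_j\le n\le T_N$ and $\operatorname{diam}S[\ell_j,n]<r$. Then $\Lambda_n$, read backwards, reaches $\gamma_j$ in fewer than $Y_n(r)$ steps and then runs through $\gamma_{j-1},\dots,\gamma_0$.*

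*Proof.* By (LE), $\Lambda_{\ell_j}=(\gamma_0,\dots,\gamma_j)$, and $S$ avoids this path during $(\ell_j,T_N]$. By (LE) again, $\Lambda_n$ consists of this path followed by vertices of $S[\ell_j,n]$. Those vertices, and $\gamma_j$ itself, are at distance less than $r$ from $S_n$. ∎

**Lemma 2.** *For all $R\ge1$, $0\le\theta\le1/R$ and integers $n,j\ge0$,*
$$P_\theta\big(Y_n(R)=j,\ Y_n(\kappa R)<\infty\big)\le C\,P(\xi_R=j).$$

*Proof.* For a simple path $\omega$ from $0$ to $x$, let $\omega^*$ be the image of its reversal under the lattice symmetry $y\mapsto x-y$. This is again a simple path from $0$ to $x$. By Fact 1, equally many $n$-step paths have loop-erasure $\omega$ and $\omega^*$. All $n$-step paths from $0$ to $x$ have the same $P_\theta$-probability. Therefore $\Lambda_n^*$ and $\Lambda_n$ have the same law under $P_\theta$.

Now $Y_n(R)$ is the first time at which $\Lambda_n^*$ reaches $\{|x|\ge R\}$. Let $\omega$ be a simple path from $0$ that ends at its first visit to this set. It suffices to prove
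$$P_\theta\big(\Lambda_n\text{ begins with }\omega\text{ and reaches }\{|x|\ge\kappa R\}\big)\le C\,P(\Lambda_\infty\text{ begins with }\omega),\tag{3}$$
and then to sum over all such $\omega$ with $j$ steps.

Put $\sigma_k=\inf\{i\ge k:|S_i|\ge\kappa R\}$ and
$$\begin{aligned}
A_k&=\{\Lambda_k=\omega,\ \sigma_k<\infty,\ S\text{ avoids }\omega\text{ during }(k,\sigma_k]\},\\
B_k&=\{\Lambda_k=\omega,\ S\text{ avoids }\omega\text{ during }(k,\infty)\}.
\end{aligned}$$
By (LE), the event on the left of (3) is contained in $\bigcup_kA_k$, and the event on the right is the disjoint union of the $B_k$.

The event $A_k$ is determined at time $\sigma_k$, and on it $Z(\theta,\sigma_k)\le e^{\theta(\kappa R+1)}\le e^{\kappa+1}$. Also $\omega\subset\{|y|\le2R\}$, so the strong Markov property and the choice of $\kappa$ give $P(B_k)\ge P(A_k)/2$. Hence
$$P_\theta(A_k)\le e^{\kappa+1}P(A_k)\le2e^{\kappa+1}P(B_k).$$
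Summing over $k$ proves (3). ∎

## 4. Hölder continuity

**Proposition 3.** *Let $b=6/c_0$. For $0<\delta\le1/10$ and every real $N\ge\delta^{-2}$,*
$$P\big(w_{\eta_N}(\delta^\beta)>(\kappa+2)\,\delta\log^b(1/\delta)\big)\le C\delta.$$

*Proof.* Set
$$r=\delta N,\qquad m=\lceil\delta^3N^2\rceil,\qquad \lambda=\log^{2/c_0}(1/\delta)\ge2,\qquad R=\lambda^3r.$$
Call the multiples of $m$ in $[0,N^2/\delta]$ *grid times*. There are at most $\delta^{-4}+1$ of them. Consider the following conditions.

1. $T_N\le N^2/\delta$.
2. For every grid time $n$, we have $\operatorname{diam}S[n,n+m]<r$.
3. For every grid time $n$ with $Y_n(\kappa R)<\infty$, we have $Y_n(r)\le\lambda r^\beta$ and $Y_n(R)\ge\lambda^{-1}R^\beta$.

For condition 1, use $ET_N\le(N+1)^2$ and Markov's inequality. For condition 2, use (2). For condition 3, use Lemma 2 with $\theta=0$, at radii $r$ and $R$, together with Fact 2. The probability that some condition fails is then at most
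$$4\delta+C\delta^{-4}\big(e^{-1/(192\delta)}+e^{-\log^2(1/\delta)}\big)\le C\delta.$$

Assume all three conditions hold, and let $n_*$ be the last grid time not exceeding $T_N$. We claim that
$$|\gamma_i-\gamma_j|\le(\kappa+1)R\qquad\text{whenever }0\le j-i\le r^\beta\text{ and }\ell_j\le n_*.\tag{4}$$
Let $n\le n_*$ be the first grid time with $n\ge\ell_j$. By condition 2, $\operatorname{diam}S[\ell_j,n]<r$, so Lemma 1 applies. If (4) fails, then the vertex $\gamma_i$ of $\Lambda_n$ is at distance at least $\kappa R$ from $S_n$, so $Y_n(\kappa R)<\infty$. Lemma 1 and condition 3 now give
$$\lambda^2r^\beta\le\lambda^{-1}R^\beta\le Y_n(R)\le Y_n(r)+(j-i)\le(\lambda+1)r^\beta.$$
This is impossible since $\lambda\ge2$, which proves (4).

The vertices $\gamma_j$ with $\ell_j>n_*$ form a final segment of $\gamma^N$. This segment lies in $S[n_*,n_*+m]$, so it has diameter less than $r$. Allowing $r+1$ for this segment and the edge leading to it, and $2$ for interpolation, we obtain
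$$w_{\gamma^N}(r^\beta)\le(\kappa+1)R+r+3\le(\kappa+2)R.$$
Rescaling proves the proposition. ∎

**Proof of Theorem (a).** The event in Proposition 3 defines an open set of curves, so the same bound holds for $\eta$. By the Borel–Cantelli lemma, almost surely
$$w_\eta(2^{-\beta k})\le C\,2^{-k}k^b\qquad\text{for all large }k.$$
Since $w_\eta$ is nondecreasing, (a) follows. As $\eta$ is bounded, (a) implies $h$-Hölder continuity for all $h<1/\beta$ simultaneously. ∎

**Remark.** The convergence paper [LS25] omits its tightness proof in view of [LS22]. Our argument does not inherit that dependence. Proposition 3 is proved on the lattice, and together with $E\operatorname{len}(\gamma^N)\le CN^\beta$ it gives tightness of $(\eta_N)$ by the Arzelà–Ascoli theorem. Our proofs of (a) and (b) apply to any subsequential limit along powers of $2$.

## 5. Failure at the critical exponent

Since $\beta>1$, we can fix $a$ with $1/\beta<a<1$. We first show that a drift produces a fast arc with high probability. We then show that a drift at a randomly chosen scale barely changes the law of the walk.

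**Proposition 4.** *There are numbers $\varepsilon_L\to0$ such that the following holds for all large integers $L$. Let $m\ge1$ be an integer, let $r=\sqrt m\,\log L$, and let $N\ge Lr$. If $Q$ is the law with density $Z(1/r,Lm)$ with respect to $P$, then*
$$Q\Big(w_{\gamma^N}\big(r^\beta L\log L\big)\ge L^ar\Big)\ge1-\varepsilon_L.$$

*Proof.* Write $\theta=1/r$, $n=Lm$ and $D=L^ar$. Take $L$ so large that $\log L\ge2$ and $\kappa+1\le L^a<L/3$. Under $Q$, the walk follows $P_\theta$ up to time $n$ and is a simple random walk afterwards. Each of the following events has $Q$-probability tending to $1$ as $L\to\infty$, uniformly in $m$.

**(i)** *Each block $S[(k-1)m,km]$, for $1\le k\le L$, has diameter less than $r$.*

Indeed, $m\theta=r/\log^2L\le r/4$. So by (2) the failure probability is at most $6Le^{-(\log L)^2/96}$.

**(ii)** *From time $n$ on, the walk avoids $\{|x|\le3D\}$.*

Indeed, $X_n$ has mean at least $n\theta/4=Lr/(4\log^2L)$ and variance at most $n=Lr^2/\log^2L$. By Chebyshev's inequality, $|S_n|\ge Lr/(8\log^2L)$ except with probability at most $64L^{-1}\log^2L$. Given this, (1) bounds the failure probability by $CL^{a-1}\log^2L$.

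**(iii)** *The sum*
$$V=\sum_{\substack{1\le k\le L\\ Y_{km}(\kappa r)<\infty}}Y_{km}(r)$$
*is at most $r^\beta L\log L$.*

Indeed, Lemma 2 gives $E_QV\le CL\,E\xi_r\le CLr^\beta$. By Markov's inequality the failure probability is at most $C/\log L$.

Assume (i)–(iii). By (i), the walk stays in $\{|x|<Lr\}$ up to time $n$, so $n<T_N$. We count the vertices of $\gamma^N$ in the shell $\{D\le|x|\le3D\}$.

Let $\gamma_j$ be such a vertex. By (ii), $0<\ell_j<n$, so $(k-1)m<\ell_j\le km$ for some $1\le k\le L$. By (i), $|S_{km}|\ge D-r\ge\kappa r$. Since $\Lambda_{km}$ contains the origin, it follows that $Y_{km}(\kappa r)<\infty$. By Lemma 1, $\gamma_j$ is one of the last $Y_{km}(r)$ vertices of $\Lambda_{km}$. Hence the shell contains at most $V$ vertices of $\gamma^N$.

Since $N>3D$, the path $\gamma^N$ crosses the shell. It therefore has a subpath inside the shell whose endpoints are at least $2D-2\ge D$ apart. This subpath has at most $V\le r^\beta L\log L$ steps. ∎

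**Proof of Theorem (b).** Fix a large $L$. Let $K=3^L$ and $I=\{L+1,\dots,L+K\}$, and let $N\ge2^{L+K}$ be a power of $2$. For $i\in I$, set
$$m_i=4^{-i}N^2,\qquad r_i=2^{-i}N\log L,\qquad \theta_i=1/r_i,\qquad Z_i=Z(\theta_i,Lm_i).$$
Each $m_i$ is a positive integer and $Lr_i\le N$, so Proposition 4 applies at each of these scales. Put
$$t_i=(2^{-i}\log L)^\beta L\log L,\qquad H_L=\frac{L^a}{(L\log L)^{1/\beta}},$$
and
$$F_L=\Big\{f:\ \max_{i\in I}\,t_i^{-1/\beta}w_f(t_i)\ge H_L\Big\}.$$
The set $F_L$ is closed and does not depend on $N$. Also $H_L\to\infty$, because $a>1/\beta$. After rescaling, Proposition 4 gives $E[Z_i;\,\eta_N\notin F_L]\le\varepsilon_L$ for every $i\in I$. So the average $\bar Z=K^{-1}\sum_{i\in I}Z_i$ satisfies
$$E[\bar Z;\,\eta_N\notin F_L]\le\varepsilon_L.\tag{5}$$

It remains to show that $\bar Z$ is close to its mean, $1$. We have $\psi(0)=0$, and $\psi''\le1$ because $\psi''$ is the variance of a $[-1,1]$-valued variable. Hence
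$$\psi(\theta+\theta')-\psi(\theta)-\psi(\theta')\le\theta\theta'\qquad(\theta,\theta'\ge0).$$
For $i\le j$ we have $m_j\le m_i$, and independence of the steps gives
$$E[Z_iZ_j]=e^{Lm_j[\psi(\theta_i+\theta_j)-\psi(\theta_i)-\psi(\theta_j)]}\le e^{Lm_j\theta_i\theta_j}\le e^{L2^{i-j}}\le1+2^{i-j}e^L.$$
The last step uses convexity of the exponential. Since $\sum_{i,j\in I}2^{-|i-j|}\le3K$, it follows that
$$E(\bar Z-1)^2\le3e^L/K=3(e/3)^L.$$
Combining this with (5), we obtain
$$P(\eta_N\notin F_L)\le\varepsilon_L+E|\bar Z-1|\le\varepsilon_L+\sqrt3\,(e/3)^{L/2}.$$

As $F_L$ is closed, letting $N\to\infty$ gives the same bound for $\eta$. Therefore
$$P\Big(\sup_{t>0}\,t^{-1/\beta}w_\eta(t)<H_L\Big)\le\varepsilon_L+\sqrt3\,(e/3)^{L/2}.$$
Letting $L\to\infty$ proves (b). ∎
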